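\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{asp}{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\PP}{\mathbb P}
\newcommand{\PT}{\widetilde{\mathbb P}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\mix}{\xrightarrow[t\to\infty]{\mathrm{mix}}}
\newcommand{\fs}{f_{\mathrm s}}
\newcommand{\fc}{f_{\mathrm c}}
\newcommand{\fl}{f_{\mathrm l}}
\newcommand{\Cs}{\mathcal C_{\mathrm s}}
\newcommand{\Cc}{\mathcal C_{\mathrm c}}
\newcommand{\Cl}{\mathcal C_{\mathrm l}}
\newcommand{\KK}{\mathcal K}
\begin{document}
\title[Stable CLTs for superprocesses]{Stable Central Limit Theorems for Superprocesses: A Necessary and Sufficient Condition}
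\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a supercritical super Ornstein-Uhlenbeck process whose branching mechanism $\psi$ has finite mean. We prove that the functionals $X_t(f)$, for $f$ of high Hermite order, have non-trivial limits in law under some common normalization if and only if $\psi''$ is regularly varying at $0$. Writing its index as $\beta-1$, we identify the fluctuations for the whole range $\beta\in[0,1]$ and for all square integrable test functions. Neither Grey's condition nor the $L\log L$ condition is assumed. For $\beta>0$ the limits are $(1+\beta)$-stable, and the critical regime splits into two cases with different centerings. For $\beta=0$ the spatial fluctuations are Cauchy. The result for $\beta>0$ is proved for a class of superprocesses with general spatial motions and spatially dependent branching mechanisms. This answers two questions of Ren, Song, Sun and Zhao.
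\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
Fix $d\geq1$ and $\sigma,b>0$. We denote by $\xi$ the Ornstein-Uhlenbeck (OU) process on $\mathbb R^d$ generated by $\frac12\sigma^2\Delta-bx\cdot\nabla$, by $(P_t)_{t\ge0}$ its semigroup, and by $\varphi$ its invariant Gaussian probability measure. We consider branching mechanisms
\[
\psi(z)=-\alpha z+\psi_0(z),\qquad \psi_0(z):=\rho z^2+\int_{(0,\infty)}(e^{-zy}-1+zy)\,\pi(dy),
\]
where $\alpha>0$, $\rho\ge0$, $\int(y\wedge y^2)\,\pi(dy)<\infty$ and $\psi_0\not\equiv0$. The \emph{super-OU process} $X$ is the Markov process on the finite measures on $\mathbb R^d$ determined by
\[
\PP_\mu[e^{-X_t(f)}]=e^{-\mu(V_tf)},\qquad V_tf+\int_0^tP_s\big(\psi(V_{t-s}f)\big)\,ds=P_tf,
\]
for bounded Borel $f\geq0$; see \cite{Li}. Here $\mu(f)=\int f\,d\mu$, and the same symbol is used for a probability and its expectation. This paper determines the branching mechanisms for which $X_t(f)$ obeys a central limit theorem (CLT).

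Under a second moment condition the answer is known in great generality. There are three regimes, according to how the branching rate compares with the speed of mixing. We refer to \cite{AH,AM} for branching Markov processes, to \cite{Milos,RSZ14} for super-OU processes, to \cite{RSZ15} for superprocesses with symmetric motions, and to \cite{DH,Yang25,Yang26} for non-local branching.

Without second moments, Heyde \cite{Heyde} found stable limits for Galton-Watson processes whose offspring law is attracted to a stable law of index in $(1,2]$. Related results on martingale limits are in \cite{Asmussen,IKM,LRS}. Marks and Mi{\l}o\'s \cite{MM} proved spatial stable CLTs for branching OU processes with a particular offspring law. For superprocesses, the strongest spatial CLTs known to us are due to Ren, Song, Sun and Zhao. They assume Grey's condition $\int^\infty dz/\psi(z)<\infty$, and that
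\begin{equation}\label{eq:old}
\int_{(1,\infty)}y^{1+\beta+\delta}\,\big|\pi(dy)-Cy^{-2-\beta}dy\big|<\infty
\end{equation}
for some $\beta\in(0,1)$ and $C,\delta>0$. In \cite{RSSZ1} they obtained a $(1+\beta)$-stable CLT in each regime, for test functions of polynomial growth. In \cite{RSSZ2} they showed that the three limits hold jointly and are independent.

Condition \eqref{eq:old} excludes logarithmic corrections to the tail of $\pi$, all purely atomic $\pi$, and both endpoints $\beta=0,1$. Two questions are raised in \cite[Section 1.3]{RSSZ1}: whether more general branching mechanisms can be treated, and whether the OU process can be replaced by general motions such as those of \cite{RSZ15}. We answer the first by a necessary and sufficient condition, and the second in the affirmative.

\subsection{Main results}
Fix a non-zero finite measure $\mu$ with compact support, and write $\PP=\PP_\mu$ and $Y_t=X_t(1)$. The event $\Omega_+:=\{Y_t\to\infty\}$ has positive probability, and we put $\PT:=\PP(\cdot\,|\,\Omega_+)$. Under Grey's condition, $\Omega_+$ is almost surely the event of non-extinction. We write $\Upsilon_t\mix\zeta$ if, for every random variable $Z$, the pair $(\Upsilon_t,Z)$ converges in law under $\PT$ to $(\zeta,Z)$ with $\zeta$ independent of $Z$. This is mixing convergence in the sense of R\'enyi.

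The mean semigroup of $X$ is $S_t:=e^{\alpha t}P_t$. The rescaled Hermite polynomials $\{\phi_p:p\in\mathbb Z_+^d\}$ form an orthonormal basis of $L^2(\varphi)$, and $S_t\phi_p=e^{(\alpha-|p|b)t}\phi_p$. The \emph{order} of $f\in L^2(\varphi)$ is $\kappa_f:=\inf\{|p|:\varphi(f\phi_p)\ne0\}$.

\begin{asp}\label{asp:rv}
The function $\psi''$ is regularly varying at $0$. We denote its index by $\beta-1$.
\end{asp}

Since $\psi''$ is non-increasing and integrable at $0$, necessarily $\beta\in[0,1]$. Note that $\psi''$ is the Laplace-Stieltjes transform of
\[
U(r):=2\rho+\int_{(0,r]}y^2\,\pi(dy).
\]
By Karamata's Tauberian theorem, Assumption \ref{asp:rv} says that $U$ is regularly varying at $\infty$ with index $1-\beta$. This is the classical condition for attraction to a stable law of index $1+\beta$. For $\beta>0$ it is equivalent to regular variation of $\psi_0$ at $0$ with index $1+\beta$. For $\beta=0$ it is equivalent to regular variation of $\bar\pi(r):=\pi((r,\infty))$ at $\infty$ with index $-1$, and then $U(r)\sim r^2\bar\pi(r)$. See \cite[Section 1.7]{BGT} and \cite[Section VIII.9]{Feller}.

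\begin{thm}\label{thm:iff}
The following statements are equivalent.
\begin{enumerate}
\item Assumption \ref{asp:rv} holds.
\item There exist numbers $a_t>0$ such that $X_t(f)/a_t$ converges in law under $\PT$ for every bounded Borel $f$ with $\kappa_fb\geq\alpha$, and for at least one such $f$ the limit is not the constant $0$.
\end{enumerate}
\end{thm}

The restriction $\kappa_fb\ge\alpha$ keeps $f$ in the small branching rate regime whatever $\psi$ is. The next two theorems describe the fluctuations for all $f\in L^2(\varphi)$.

Suppose first that $\beta\in(0,1]$. Put $\lambda_*:=\alpha/(1+\beta)$ and
\[
\Cl:=\operatorname{Span}\{\phi_p:\alpha-|p|b>\lambda_*\},\qquad \Cc:=\operatorname{Span}\{\phi_p:\alpha-|p|b=\lambda_*\}.
\]
Let $\Cs$ consist of the functions in $L^2(\varphi)$ orthogonal to $\Cl\oplus\Cc$. On $\Cl\oplus\Cc$ the operators $S_u$ make sense for all real $u$. For $u\ge0$, set $T_uf:=e^{-\lambda_*u}S_uf$ if $f\in\Cs$, and $T_uf:=e^{\lambda_*u}S_{-u}f$ if $f\in\Cl$. With $\nu:=\varphi$ and $\eta:=1$, define
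\begin{equation}\label{eq:m}
m[f]:=\begin{cases}\int_0^\infty\nu\big(\eta\,(-iT_uf)^{1+\beta}\big)\,du,& f\in\Cs\cup\Cl,\\[2pt] \nu\big(\eta\,(-if)^{1+\beta}\big),&f\in\Cc.\end{cases}
\end{equation}
Powers and logarithms are principal. Since $m[\theta f]$ is a non-negative combination of $(\pm i\theta)^{1+\beta}$, there is a strictly $(1+\beta)$-stable random variable $\zeta^f$ with characteristic function $\theta\mapsto e^{m[\theta f]}$. It is non-degenerate unless $f=0$ a.e.

Put $R:=\psi_0$. We distinguish the following two cases.
\begin{itemize}
\item[(D)] $\int_0^1R(y)y^{-2-\beta}dy=\infty$. Then $L(z):=\int_z^1R(y)y^{-2-\beta}dy$.
\item[(C)] $\int_0^1R(y)y^{-2-\beta}dy<\infty$. Then $L(z):=\int_0^zR(y)y^{-2-\beta}dy$.
\end{itemize}
Case (C) occurs exactly when $\beta<1$ and $\int_{(1,\infty)}y^{1+\beta}\pi(dy)<\infty$. In both cases $L$ is slowly varying at $0$ and $z^{1+\beta}L(z)/R(z)\to\infty$, by \cite[Propositions 1.5.9a,b]{BGT}. Choose positive measurable functions $A$ and $B$, tending to infinity, with
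\begin{equation}\label{eq:AB}
NR\big(1/A(N)\big)\to1,\qquad NB(N)^{-1-\beta}L\big(1/B(N)\big)\to\lambda_*,\qquad N\to\infty.
\end{equation}
They are regularly varying with index $1/(1+\beta)$, and $A=o(B)$. Finally, the centering is
\begin{equation}\label{eq:x}
\mathrm x_t(f):=\lim_{s\to\infty}X_s(S_{t-s}f)\qquad\text{for $f\in\Cl$, and for $f\in\Cc$ in case (C).}
\end{equation}
We will see that this limit exists in $L^1(\PP)$. Thus $\mathrm x_t(\phi_p)=e^{(\alpha-|p|b)t}H^p_\infty$, where $H^p_\infty$ is the limit of the martingale $e^{-(\alpha-|p|b)s}X_s(\phi_p)$. In case (D) we put $\mathrm x_t:=0$ on $\Cc$.

\begin{thm}\label{thm:OU}
Suppose that Assumption \ref{asp:rv} holds with $\beta\in(0,1]$. Then for all $\fs\in\Cs$, $\fc\in\Cc$ and $\fl\in\Cl$,
\begin{equation}\label{eq:main}
\Big(\frac{X_t(\fs)}{A(Y_t)},\frac{X_t(\fc)-\mathrm x_t(\fc)}{B(Y_t)},\frac{X_t(\fl)-\mathrm x_t(\fl)}{A(Y_t)}\Big)\mix\big(\zeta^{\fs},\zeta^{\pm\fc},\zeta^{-\fl}\big).
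\end{equation}
The three limits are independent. The sign is $+$ in case \textup{(D)} and $-$ in case \textup{(C)}.
\end{thm}

Every $f\in L^2(\varphi)$ is a sum $\fs+\fc+\fl$, so \eqref{eq:main} gives a CLT for $X_t(f)$. The normalization is $A(Y_t)$ if $\fc=0$, and $B(Y_t)$ otherwise. For $\beta<1$, Proposition \ref{prop:Lp} extends this to $f\in L^p(\varphi)$ with any $p>1+\beta$.

\begin{rem}
Under \eqref{eq:old} we have $\psi_0(z)\sim\eta_0z^{1+\beta}$ for some $\eta_0>0$. This is case (D), with $A(Y_t)^{1+\beta}\sim\eta_0Y_t$ and $B(Y_t)^{1+\beta}\sim\eta_0tY_t$. So Theorem \ref{thm:OU} contains the CLTs of \cite{RSSZ1,RSSZ2}.

Case (C) has no counterpart there. For an example, take $\pi(dy)=y^{-2-\beta}(\log y)^{-q}dy$ on $(e,\infty)$, with $\beta\in(0,1)$ and $q\in\mathbb R$. Then $A(Y_t)^{1+\beta}$ is of order $t^{-q}Y_t$. The quantity $B(Y_t)^{1+\beta}$ is of order $t^{1-q}Y_t$ if $q\neq1$, and $Y_t\log t$ if $q=1$. When $q>1$ we are in case (C): the critical martingales converge, and the stable law describes the distance to their limits.
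\end{rem}

At the endpoint $\beta=0$ the $L\log L$ condition may fail, so that $e^{-\alpha t}Y_t$ may tend to $0$. The spatial fluctuations nevertheless have a limit, and it does not depend on $\alpha$.

\begin{thm}\label{thm:Cauchy}
Suppose that Assumption \ref{asp:rv} holds with $\beta=0$, and choose $A$ with $N\bar\pi(A(N))\to1$. If $f\in L^2(\varphi)$ is non-zero and $\varphi(f)=0$, then
\[
\frac{X_t(f)}{A(Y_t)}\mix\zeta_0^f,
\]
where $\zeta_0^f$ is the non-degenerate Cauchy random variable with characteristic function $\theta\mapsto e^{m_0[\theta f]}$,
\[
m_0[f]:=\int_0^\infty\varphi\big((-iP_uf)\log(-iP_uf)\big)\,du.
\]
\end{thm}

The remaining direction $f=1$ has a totally skewed $1$-stable limit; see Proposition \ref{prop:mass}.

We now turn to general motions. Let $\xi$ be a Hunt process, possibly killed, on a locally compact separable metric space $E$. Let
\[
\psi(x,z)=-\gamma(x)z+\psi_0(x,z),\quad \psi_0(x,z)=\rho(x)z^2+\int_{(0,\infty)}(e^{-zy}-1+zy)\,\pi(x,dy),
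\]
where $\gamma$, $\rho\geq0$ and $\int(y\wedge y^2)\pi(\cdot,dy)$ are bounded Borel functions. Let $X$ be the $(\xi,\psi)$-superprocess started from a non-zero finite measure $\mu$. Its mean semigroup $(S_t)$ is the Feynman-Kac semigroup of $\xi$ with potential $\gamma$, so that $\PP[X_t(f)]=\mu S_t(f)$.

\begin{asp}\label{asp:mean}
There exist $\alpha>0$, $s_0\ge0$, a Borel function $h>0$ and $\sigma$-finite measures $\nu\le\bar\nu$ such that, with $\|f\|:=\bar\nu(|f|)+\bar\nu(f^2)^{1/2}$:
\begin{itemize}
\item[(a)] $S_th=e^{\alpha t}h$ for $t\ge0$, $\nu(h)=1$ and $\|h\|<\infty$;
\item[(b)] $\mu S_s\le e^{\alpha s}\bar\nu$ for $s\geq s_0$;
\item[(c)] $e^{-\alpha t}S_tF\to\nu(F)h$ in $L^1(\bar\nu)$ as $t\to\infty$, for all $F$ in some family of bounded functions which is dense in $L^1(\bar\nu)$.
\end{itemize}
\end{asp}

\begin{asp}\label{asp:br}
There exist $\beta\in(0,1]$, a function $\eta$ on $E$, and a continuous function $R>0$ on $(0,1]$, regularly varying at $0$ with index $1+\beta$, such that
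\[
\sup_{x\in E,\,0<z\le1}\frac{\psi_0(x,z)}{R(z)}<\infty,\qquad\lim_{z\to0}\frac{\psi_0(x,z)}{R(z)}=\eta(x),\quad x\in E.
\]
\end{asp}

In this setting we keep $\lambda_*=\alpha/(1+\beta)$ and define the three classes as follows.
\begin{itemize}
\item $f\in\Cs$ if $\|S_uf\|\le Ce^{(\lambda_*-\epsilon)u}$ for some $C,\epsilon>0$ and all $u\geq0$.
\item $f\in\Cc$ if $\|f\|<\infty$ and $S_uf=e^{\lambda_*u}f$ for all $u\ge0$.
\item $f\in\Cl$ if $f$ lies in a finite dimensional space of functions of finite norm on which $S_u=e^{u\Gamma}$, where all eigenvalues of the matrix $\Gamma$ have real part larger than $\lambda_*$.
\end{itemize}
The objects $T_u$, $m$, $\zeta^f$, $L$, $A$, $B$, $\mathrm x_t$ and the cases (D), (C) are defined as before, with the new $R$, $\nu$ and $\eta$. Let $W$ be the limit of the martingale $e^{-\alpha t}X_t(h)$.

\begin{thm}\label{thm:gen}
Under Assumptions \ref{asp:mean} and \ref{asp:br}, we have $\PP(W>0)>0$, the limits \eqref{eq:x} exist in $L^1(\PP)$, and the conclusion of Theorem \ref{thm:OU} holds with $Y_t$ replaced by $X_t(h)$ and $\PT$ replaced by $\PP(\cdot\,|\,W>0)$.
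\end{thm}

Proposition \ref{prop:sym} shows that this applies to all the motions, initial measures and test functions of \cite{RSZ15}. Theorem \ref{thm:gen} does not require symmetry, but it does not cover Jordan blocks or non-real eigenvalues on the critical line. Necessity and the case $\beta=0$ are proved only for the super-OU process.

\subsection{An outline of the methodology}
The proofs in \cite{RSSZ1,RSSZ2} cut time into unit intervals and sum exponential error bounds, which come from the gap $\delta$ in \eqref{eq:old}. Regular variation gives no such rates. We instead write each fluctuation as one stochastic integral $\int g\,dM$ against the martingale measure of $X$, a representation used in \cite{LRS} to study convergence rates. Its characteristic function is governed by the compensator $\int X_s(\psi_0(-ig_s))\,ds$, for which a law of large numbers without a rate is enough. Passing from compensators to limit laws is a classical device \cite[Chapter VIII]{JS}. Martingale limit theorems are also used under a second moment condition in \cite{Yang26}.

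For $\beta=0$, and for an arbitrary $\psi$, the compensation of the large jumps is too large to be estimated directly. We absorb it into the growth rate $\alpha$. This gives an approximation of the law of $X_t(f)$ that needs no regularity of $\psi$ (Proposition \ref{prop:approx}). Applying it to an odd function with values $\pm1$ lets us recover $\operatorname{Re}\psi_0$ on the imaginary axis from the limit laws, which proves necessity.

Section \ref{sec:pre} collects the estimates and the law of large numbers. Section \ref{sec:proofs} proves Theorems \ref{thm:gen}, \ref{thm:OU}, \ref{thm:Cauchy} and \ref{thm:iff}, in this order.

\section{Preliminaries}\label{sec:pre}
The constant $C$ may change from line to line. We write $\psi_0(f)$ for the function $x\mapsto\psi_0(x,f(x))$, and set $S_uf(x)=0$ where $S_u|f|(x)=\infty$. The uniform convergence theorem, Potter's bounds and Karamata's theorems \cite[Chapter 1]{BGT} are used freely.

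\subsection{Branching mechanism}
The formula for $\psi_0(x,z)$ extends it to $\operatorname{Re}z\ge0$. On this half-plane, $|e^{-w}-1+w|\le2(|w|\wedge|w|^2)$ and $|1-e^{-w}|\le2\wedge|w|$. Also $e^{-w}-1+w\ge(w\wedge w^2)/e$ for $w\geq0$. Hence, with absolute constants,
\begin{gather}
\psi_0(x,r)\asymp\rho(x)r^2+\int(ry\wedge r^2y^2)\,\pi(x,dy),\qquad r\ge0,\label{eq:asymp}\\
|\psi_0(x,z)|+|z\,\partial_z\psi_0(x,z)|\le C\psi_0(x,|z|),\qquad\operatorname{Re}z\ge0.\label{eq:complex}
\end{gather}
Since $\psi_0(x,r)/r$ is non-decreasing and $\psi_0(x,r)/r^2$ is non-increasing,
\begin{equation}\label{eq:scale}
\psi_0(x,ry)\le(y+y^2)\,\psi_0(x,r),\qquad r,y\ge0.
\end{equation}
In particular $\psi_0(x,y)\le C(y+y^2)$.

\begin{lem}\label{lem:psi}
Suppose that Assumptions \ref{asp:mean} and \ref{asp:br} hold.
\begin{enumerate}
\item If $\|f\|\le r\le1$, then $\bar\nu(\psi_0(|f|))\le CR(r)$.
\item If $\|f\|<\infty$, then $\psi_0(r|f|)\le CR(r)(|f|+f^2)$ for $r\le 1$, and $\psi_0(-irf)/R(r)\to\eta\,(-if)^{1+\beta}$ in $L^1(\bar\nu)$ as $r\to0$.
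\end{enumerate}
\end{lem}
\begin{proof}
Both bounds follow from \eqref{eq:scale}, with $y=|f|/r$ and $y=|f|$ respectively. Fix $x$. By \eqref{eq:complex} and \eqref{eq:scale}, the functions $z\mapsto\psi_0(x,rz)/R(r)$, $r\le1$, and their derivatives are locally uniformly bounded on the closed right half-plane. By the Arzel\`a-Ascoli theorem they have locally uniform limit points as $r\to0$. Each limit point is holomorphic in the interior and equals $\eta(x)z^{1+\beta}$ for $z>0$, hence everywhere. Dominated convergence completes the proof.
\end{proof}

\subsection{Stochastic integrals}
Let $(\mathscr F_t)$ be the augmented filtration of $X$. We use the following known representation; see \cite{F88,F92}, \cite[Chapter 7]{Li}, or the account in \cite[Section 2.1]{LRS}. There is a martingale measure $M$ such that, for bounded Borel $g$,
\[
I_t(g):=\int_0^t\int_Eg_s(x)\,M(ds,dx)
\]
is the sum of two martingales. The first is continuous, with quadratic variation $\int_0^tX_s(2\rho g_s^2)\,ds$. The second is the compensated sum of $yg_s(x)$ over the jumps $y\delta_x$ of $X$, whose compensator is $ds\,X_s(dx)\,\pi(x,dy)$. For bounded Borel $f$ and $0\le r\le t$,
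\begin{equation}\label{eq:rep}
X_t(f)=X_r(S_{t-r}f)+\int_r^t\int_ES_{t-s}f(x)\,M(ds,dx)\qquad\text{a.s.}
\end{equation}
For real Borel $g$ define
\[
J(g):=\int_0^\infty\mu S_s\big(\psi_0(|g_s|)\big)\,ds,\qquad\Theta_t(g):=\int_0^tX_s\big(\psi_0(-ig_s)\big)\,ds.
\]

\begin{lem}\label{lem:int}
If $J(g)<\infty$, then $I_t(g)$ is a well defined uniformly integrable martingale, and its limit $I(g)$ satisfies
\[
\PP[|I(g)|]\le C\big(J(g)^{1/2}+J(g)\big).
\]
The total variation of $\Theta(g)$ has mean at most $CJ(g)$, and $\exp\{iI_t(g)-\Theta_t(g)\}$ is a local martingale. Moreover, \eqref{eq:rep} holds whenever $\mu S_t(|f|+f^2)<\infty$.
\end{lem}
\begin{proof}
By \eqref{eq:asymp}, the continuous part and the compensated jumps with $y|g_s(x)|\le1$ form a martingale with second moment at most $CJ(g)$. The other compensated jumps form a martingale whose total variation has mean at most $CJ(g)$. The bound on $\Theta(g)$ follows from \eqref{eq:complex}, and the local martingale property from It\^o's formula.

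For the last claim, apply \eqref{eq:rep} to $f_n=(-n)\vee f\wedge n$. By Jensen's inequality and $\psi_0(x,y)\le C(y+y^2)$, the functional $J$ of the integrand $S_{t-s}(f-f_n)1_{s\le t}$ is at most $C_t\,\mu S_t(|f-f_n|+|f-f_n|^2)$. This tends to $0$.
\end{proof}

The next lemma is a version of the classical argument in \cite[Chapter VIII]{JS}.

\begin{lem}\label{lem:transfer}
Let $I^n$ be real c\`adl\`ag adapted processes and $\Theta^n$ complex continuous adapted processes, indexed by $[0,\infty]$ and vanishing at $0$. Assume that $\exp\{iI^n-\Theta^n\}$ is a local martingale. Let $\Xi^n_r<\infty$ be the total variation of $\Theta^n$ on $[0,r]$. Suppose that there are finite $\mathscr F_\infty$-measurable random variables $\Theta$ and $\Xi$, with $\operatorname{Re}\Theta\le0$, such that in probability
\[
\Theta^n_\infty\to\Theta,\qquad(\Xi^n_\infty-\Xi)^+\to0,\qquad|I^n_r|+\Xi^n_r\to0\quad\text{for each }r<\infty.
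\]
Then $\PP[Ze^{iI^n_\infty}]\to\PP[Ze^{\Theta}]$ for every bounded random variable $Z$.
\end{lem}
\begin{proof}
We may assume that $Z$ is $\mathscr F_\infty$-measurable. Fix $k$, and let $\mathcal E^n$ be $\exp\{iI^n-\Theta^n\}$ stopped when $\Xi^n$ reaches $k+1$. This is a martingale bounded by $e^{k+1}$. If $Z'$ is bounded and $\mathscr F_r$-measurable, then $\PP[Z'\mathcal E^n_\infty]=\PP[Z'\mathcal E^n_r]\to\PP[Z']$. By density in $L^1$, we get $\PP[Z'\mathcal E^n_\infty]\to\PP[Z']$ for all bounded $\mathscr F_\infty$-measurable $Z'$.

Take $Z'=Ze^\Theta1_{\Xi\le k}$. The probability that $\Xi\le k$ and stopping occurs tends to $0$. Hence $Z'\mathcal E^n_\infty-Z1_{\Xi\le k}e^{iI^n_\infty}\to0$ boundedly in probability. This proves the claim for $Z1_{\Xi\le k}$, and we let $k\to\infty$.
\end{proof}

\subsection{The super-OU process with an arbitrary branching mechanism}\label{sec:OU}
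With $r=e^{-bs}$, the density of $P_s(x,\cdot)$ with respect to $\varphi$ at $y$ is
\[
(1-r^2)^{-d/2}\exp\Big\{\frac b{\sigma^2}\Big(|x|^2-\frac{|x-ry|^2}{1-r^2}\Big)\Big\}.
\]
As $\mu$ has compact support, we can choose a multiple $\bar\nu\ge\varphi$ of $\varphi$ which dominates both $\mu P_s$ and $\mu P_s/\mu(1)$ for all $s\geq1$. We also have
\begin{equation}\label{eq:gap}
\|S_uf\|_{L^2(\varphi)}\le e^{(\alpha-\kappa_fb)u}\|f\|_{L^2(\varphi)}.
\end{equation}
So Assumption \ref{asp:mean} holds with $h=1$, $\nu=\varphi$ and $s_0=1$, and $\|\cdot\|$ is equivalent to the norm of $L^2(\varphi)$.

The total mass $Y$ is a continuous-state branching process. Choose $c_0>0$ with $\psi(1/c_0)<0$, and define $c_t$ by
\begin{equation}\label{eq:c}
(\log c_t)'=\alpha-c_t\psi_0(1/c_t).
\end{equation}
Then $e^{-Y_t/c_t}$ is a martingale. By Grey's theorem \cite{Grey} (see also \cite{DL}), $Y_t/c_t$ converges a.s. to a finite limit $W$, and $\{W>0\}=\Omega_+$ a.s. The right side of \eqref{eq:c} increases to $\alpha$. Therefore $c_t=e^{\alpha t+o(t)}$, $c_{t-u}/c_t\to e^{-\alpha u}$, and for each $\epsilon>0$,
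\begin{equation}\label{eq:cbound}
c_{t-u}/c_t\le C_\epsilon e^{-(\alpha-\epsilon)u},\qquad0\le u\le t.
\end{equation}

We will also use the identity
\begin{equation}\label{eq:cond}
\PP[X_s(F)e^{-\theta Y_s}]=\frac{\mu P_s(F)}{\mu(1)}\,\PP[Y_se^{-\theta Y_s}],\qquad F\ge0,\ \theta>0.
\end{equation}
To see it, differentiate the Laplace functional at the constant function $\theta$ in the direction $F$; see \cite[Proposition 2.29]{Li}. Since $V_r\theta$ is constant in space, the derivative of $V_s$ is $\exp\{-\int_0^s\psi'(V_r\theta)dr\}P_sF$. Comparison with $F=1$ gives \eqref{eq:cond}.

\subsection{Law of large numbers}
We treat two settings together.

In \emph{Setting I}, Assumptions \ref{asp:mean} and \ref{asp:br} hold, $c_t:=e^{\alpha t}$ and $\QQ:=\PP$. The integrand $g_s=e^{-\alpha s}h1_{s>s_0}$ has $J(g)<\infty$, by Lemma \ref{lem:psi} and $\beta>0$. Hence $X_t(h)/c_t\to W$ in $L^1(\PP)$. In particular $\PP[W]=\mu(h)>0$.

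In \emph{Setting II}, $X$ is a super-OU process with arbitrary $\psi$, and $c_t$ and $W$ are as in Subsection \ref{sec:OU}. We put $d\QQ:=\exp\{-\sup_sY_s/c_s\}\,d\PP$. This finite measure is equivalent to $\PP$, and $Y_t/c_t\to W$ in $L^1(\QQ)$ by dominated convergence.

\begin{lem}\label{lem:lln}
In both settings, for $F\in L^1(\bar\nu)$,
\begin{equation}\label{eq:first}
\QQ[X_s(|F|)]\le c_s\bar\nu(|F|),\qquad s\ge s_0,
\end{equation}
and $X_s(F)/c_s\to W\nu(F)$ in $L^1(\QQ)$. In Setting II, for each $G\in L^1(\varphi)$, the convergence is uniform over $|F|\le G$.
\end{lem}
\begin{proof}
The bound \eqref{eq:first} is Assumption \ref{asp:mean}(b) in Setting I. In Setting II it follows from \eqref{eq:cond} with $\theta=1/c_s$. By \eqref{eq:first}, it is enough to prove convergence for $F$ as in Assumption \ref{asp:mean}(c) in Setting I, and uniformly over $|F|\le1$ in Setting II. Fix $v>0$, put $D_s:=(X_{s+v}(F)-X_s(S_vF))/c_s$, and write
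\begin{multline*}
\frac{X_{s+v}(F)}{e^{\alpha v}c_s}-W\nu(F)\\=e^{-\alpha v}D_s+\frac{X_s(e^{-\alpha v}S_vF-\nu(F)h)}{c_s}+\nu(F)\Big(\frac{X_s(h)}{c_s}-W\Big).
\end{multline*}
The third term tends to $0$ in $L^1(\QQ)$. The norm of the second is at most $\bar\nu(|e^{-\alpha v}S_vF-\nu(F)h|)$, which tends to $0$ as $v\to\infty$. In Setting II it is at most $Ce^{-bv}$.

By \eqref{eq:rep}, $D_s$ is a stochastic integral over $[s,s+v]$ whose integrand is bounded by $r_s:=C_v/c_s$. Note that $\epsilon_s:=\sup_x\psi_0(x,r_s)/r_s\to0$. The Markov property and Lemma \ref{lem:int} give
\[
\PP[|D_s|\mid\mathscr F_s]\le C(J_s^{1/2}+J_s),\qquad J_s:=v\epsilon_sX_s(S_v|F|)/c_s.
\]
In Setting I, $\PP[J_s]\le v\epsilon_se^{\alpha v}\bar\nu(|F|)\to0$. In Setting II, $J_s\le ve^{\alpha v}\epsilon_sY_s/c_s$, so $\QQ[|D_s|]\le\PP[e^{-Y_s/c_s}|D_s|]\to0$ uniformly in $F$. Since $c_{s+v}\sim e^{\alpha v}c_s$, the result follows on letting $s\to\infty$ and then $v\to\infty$.
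\end{proof}

\section{Proofs of main results}\label{sec:proofs}
\subsection{Central limit theorem for general superprocesses}
\begin{proof}[Proof of Theorem \ref{thm:gen}]
We work in Setting I. Put $a_t:=A(e^{\alpha t})$ and $\bar a_t:=B(e^{\alpha t})$. Both are $e^{\lambda_*t+o(t)}$. Throughout, $t$ is large.

\emph{Step 1.} We write the small and large parts as one stochastic integral. Let $G_u:=S_u\fs$ for $u\ge0$ and $G_u:=-S_u\fl$ for $u<0$. For some $\epsilon\in(0,\lambda_*)$,
\[
\|G_u\|\le Ce^{\lambda_*u-\epsilon|u|},\qquad u\in\mathbb R.
\]
Put $g^t_s:=G_{t-s}1_{s>s_0}/a_t$. The quantity $Ce^{\lambda_*u-\epsilon|u|}/a_t$ tends to $0$ uniformly in $u\le t$. By Lemma \ref{lem:psi}(1), Potter's bounds and $e^{\alpha t}R(1/a_t)\to1$, we have for $u=t-s$ and $\delta>0$ small enough
\begin{equation}\label{eq:dom}
\mu S_s\big(\psi_0(|g^t_s|)\big)\le Ce^{-\alpha u}\,e^{(1+\beta)(\lambda_*u-\epsilon|u|)+\delta|u|}\le Ce^{-\epsilon|u|}.
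\end{equation}
Thus $J(g^t)\le C$. For $s\geq t$, \eqref{eq:rep} gives
\[
X_s(S_{t-s}\fl)=X_t(\fl)+\int_t^s\int_ES_{t-r}\fl(x)\,M(dr,dx).
\]
So $\mathrm x_t(\fl)$ exists by Lemma \ref{lem:int}. As $\Cl$ is invariant under $S_u$, existence for large $t$ implies it for all $t$. Applying \eqref{eq:rep} to $\fs$ as well, we obtain
\begin{equation}\label{eq:sl}
\frac{X_t(\fs)+X_t(\fl)-\mathrm x_t(\fl)}{a_t}=I(g^t)+\frac{X_{s_0}(S_{t-s_0}\fs)}{a_t}.
\end{equation}
The last term has $L^1$ norm at most $Ce^{(\lambda_*-\epsilon)t}/a_t$, which tends to $0$.

\emph{Step 2.} We do the same for the critical part. Let $\Sigma_t:=(s_0,t]$ in case (D) and $\Sigma_t:=(t,\infty)$ in case (C). Define
\[
q_t:=\frac{e^{\lambda_*t}}{\bar a_t},\qquad z_t(s):=q_te^{-\lambda_*s},\qquad w_t(s):=e^{\alpha s}R(z_t(s)).
\]
Then $z_t(t)=1/\bar a_t$, and \eqref{eq:AB} says that $q_t^{1+\beta}L(1/\bar a_t)\to\lambda_*$. In case (D), $L(0+)=\infty$ and so $q_t\to0$. Hence $\sup_{\Sigma_t}z_t\to0$ in both cases. The substitution $z=z_t(s)$ gives
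\[
\int_{s_1}^{s_2}w_t(s)\,ds=\lambda_*^{-1}q_t^{1+\beta}\,\big|L(z_t(s_1))-L(z_t(s_2))\big|.
\]
Since $L$ is slowly varying, $L(z_t(t+r))\sim L(1/\bar a_t)$ for fixed real $r$. In case (D) we also have $q_t^{1+\beta}L(z_t(r))\to0$ for fixed $r$, and in case (C) we have $L(0+)=0$. It follows that, for every $r>0$,
\begin{equation}\label{eq:w}
\int_{\Sigma_t}w_t\to1,\qquad\int_{\Sigma_t\cap[0,r]}w_t\to0,\qquad\int_{\Sigma_t\cap[t-r,t+r]}w_t\to0.
\end{equation}
Put $k^t_s:=\pm z_t(s)\fc1_{\Sigma_t}(s)$, with the sign as in the theorem. By Lemma \ref{lem:psi}(2),
\begin{equation}\label{eq:domc}
\mu S_s\big(\psi_0(|k^t_s|)\big)\le Cw_t(s)1_{\Sigma_t}(s).
\end{equation}
As in Step 1, $\mathrm x_t(\fc)$ exists in case (C), and then $(X_t(\fc)-\mathrm x_t(\fc))/\bar a_t=I(k^t)$. In case (D) the two sides differ by $z_t(s_0)X_{s_0}(\fc)$, which tends to $0$.

\emph{Step 3.} We show that, for every bounded $Z$,
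\begin{equation}\label{eq:stable}
\PP\big[Ze^{iI(g^t+k^t)}\big]\to\PP\big[Z\exp\{W(m[\fs]+m[\pm\fc]+m[-\fl])\}\big].
\end{equation}
Fix $K>0$ and let $g^{t,K}_s:=g^t_s1_{|s-t|\le K}+k^t_s1_{|s-t|>K}$. By \eqref{eq:dom}, \eqref{eq:w} and \eqref{eq:domc},
\begin{equation}\label{eq:cut}
\limsup_{t\to\infty}J(g^t+k^t-g^{t,K})\le Ce^{-\epsilon K}.
\end{equation}
The two terms in $g^{t,K}$ live on disjoint sets of times. Therefore
\begin{multline*}
\Theta_\infty(g^{t,K})=\int_{-K}^KX_{t-u}\big(\psi_0(-iG_u/a_t)\big)\,du\\+\int_{\Sigma_t\setminus[t-K,t+K]}w_t(s)\,\frac{X_s\big(\psi_0(\mp iz_t(s)\fc)\big)}{e^{\alpha s}R(z_t(s))}\,ds.
\end{multline*}
By Lemmas \ref{lem:psi} and \ref{lem:lln}, if $\|f\|<\infty$ then
\[
\frac{X_s(\psi_0(-irf))}{e^{\alpha s}R(r)}\to W\nu\big(\eta(-if)^{1+\beta}\big)\quad\text{in }L^1(\PP)\text{ as }s\to\infty,\ r\to0,
\]
and the left side is bounded in $L^1(\PP)$ over $s\ge s_0$ and $r\le1$. We use \eqref{eq:dom} and dominated convergence in the first integral, and \eqref{eq:w} in the second. This gives, in $L^1(\PP)$,
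\[
\Theta_\infty(g^{t,K})\to W\Big(\int_{-K}^Ke^{-\alpha u}\nu\big(\eta(-iG_u)^{1+\beta}\big)\,du+m[\pm\fc]\Big).
\]
The same argument with $|\psi_0|$ in place of $\psi_0$ bounds the total variation of $\Theta(g^{t,K})$ by $CW+o(1)$, with the error small in $L^1(\PP)$. Also $J(g^{t,K}1_{[0,r]})\to0$ for each $r$, by \eqref{eq:w} and \eqref{eq:domc}.

By Lemma \ref{lem:int}, the hypotheses of Lemma \ref{lem:transfer} therefore hold along any sequence $t\to\infty$. We apply it and let $K\to\infty$, using \eqref{eq:cut}. Since $\alpha=(1+\beta)\lambda_*$, the last integral tends to $m[\fs]+m[-\fl]$. This proves \eqref{eq:stable}.

\emph{Step 4.} Replace $\fs,\fc,\fl$ by arbitrary real multiples in \eqref{eq:stable}. Let $\Upsilon_t$ be the vector in \eqref{eq:main} with denominators $a_t,\bar a_t,a_t$, and let $\zeta$ be the limit vector there. By Steps 1--3, for any random variable $Z$,
\begin{equation}\label{eq:det}
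(\Upsilon_t,W,Z)\xrightarrow[t\to\infty]{d}(W^{1/(1+\beta)}\zeta,W,Z),
\end{equation}
with $\zeta$ independent of $(W,Z)$. This holds under $\PP$ and under $\PP(\cdot\,|\,W>0)$. On $\{W>0\}$, both $A(X_t(h))/a_t$ and $B(X_t(h))/\bar a_t$ converge in probability to $W^{1/(1+\beta)}$, by the uniform convergence theorem. Division completes the proof.
\end{proof}

\subsection{Super-OU processes and symmetric motions}
\begin{proof}[Proof of Theorem \ref{thm:OU}]
Assumption \ref{asp:mean} was verified in Subsection \ref{sec:OU}. Assumption \ref{asp:br} holds with $R=\psi_0$ and $\eta=1$. By \eqref{eq:gap}, the classes $\Cs,\Cc,\Cl$ of Theorem \ref{thm:OU} are contained in those of Theorem \ref{thm:gen}. As $\beta>0$, the term $c_t\psi_0(1/c_t)$ in \eqref{eq:c} is integrable, so $e^{-\alpha t}c_t$ has a positive limit. Hence $\lim_te^{-\alpha t}Y_t>0$ exactly on $\Omega_+$, and Theorem \ref{thm:gen} applies.
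\end{proof}

\begin{prop}\label{prop:Lp}
Let $\beta\in(0,1)$ and $1+\beta<p<2$. Theorem \ref{thm:OU} remains true for $\fs\in L^p(\varphi)$ orthogonal to $\Cl\oplus\Cc$.
\end{prop}
\begin{proof}
Call this space $\Cs^p$, and write $\|\cdot\|_p$ for the norm of $L^p(\varphi)$. The space $\Cs$ is dense in $\Cs^p$, because the projection onto $\Cl\oplus\Cc$ is bounded on $L^p(\varphi)$. By hypercontractivity \cite{Nelson}, $\|P_vf\|_2\le\|f\|_p$ for some $v>0$. Hence $\|T_uf\|_{1+\beta}\le Ce^{-\epsilon u}\|f\|_p$ on $\Cs^p$, and $m$ is continuous there. To extend \eqref{eq:det}, it is thus enough to show that
\[
\limsup_{t\to\infty}\PP[|X_t(f)|]/a_t\le C\qquad\text{for }f\in\Cs^p\text{ with }\|f\|_p\le1.
\]
This bound holds for $X_{t-v}(S_vf)$ in place of $X_t(f)$, by \eqref{eq:dom} and \eqref{eq:sl} applied to $S_vf\in\Cs$. It remains to bound $\Delta_t(f):=X_t(f)-X_{t-v}(S_vf)$.

Let $f':=f1_{|f|\le a_t}$. Since $p\lambda_*>\alpha$,
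\[
\PP[|\Delta_t(f-f')|]\le Ce^{\alpha t}a_t^{1-p}=o(a_t).
\]
Next, $\Delta_t(f')/a_t=I(g)$ with $g_s=S_{t-s}f'1_{t-v<s\le t}/a_t$. Convexity and Potter's bounds give $e^{\alpha t}\psi_0(y/a_t)\le C(y+y^p)$ for $0\le y\le e^{\alpha v}a_t$. So $J(g)\le C$, and Lemma \ref{lem:int} finishes the proof.
\end{proof}

The exponent $1+\beta$ cannot be lowered. Let $1\le p<1+\beta$ and $pk<b/\sigma^2<(1+\beta)k$, and let $f$ be $e^{k|x|^2}$ minus its projection onto $\Cl\oplus\Cc$. Then $f\in L^p(\varphi)$, but $P_uf\notin L^{1+\beta}(\varphi)$ for small $u$, so $m[f]$ is undefined.

\begin{prop}\label{prop:sym}
Suppose that $\xi$ is symmetric with respect to a $\sigma$-finite measure $\ell$ of full support, with continuous strictly positive densities $p_t(x,y)$. Suppose that $x\mapsto p_t(x,x)$ is in $L^1(\ell)$ for all $t>0$ and in $L^2(\ell)$ for some $t=t_0$. Assume that the top eigenvalue $\alpha$ of the generator of $(S_t)$ is positive, and that $\mu$ has compact support. Then Assumption \ref{asp:mean} holds, and every $f\in L^2(\ell)\cap L^4(\ell)$ belongs to $\Cs+\Cc+\Cl$.
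\end{prop}
\begin{proof}
We recall some facts from \cite[Section 1.2]{RSZ15}. The semigroup $(S_t)$ is strongly continuous on $L^2(\ell)$ and $L^4(\ell)$, and compact on $L^2(\ell)$. It has a continuous kernel $\sum_je^{\lambda_jt}e_j(x)e_j(y)$, with $(e_j)$ orthonormal in $L^2(\ell)$. The eigenvalue $\lambda_1=\alpha$ is simple, and $h:=e_1>0$. The function $H:=(\sum_je^{\lambda_jt_0}e_j^2)^{1/2}$ is continuous and lies in $L^2(\ell)\cap L^4(\ell)$.

By the Cauchy-Schwarz inequality, the kernel at time $s\ge t_0$ is at most $e^{\alpha(s-t_0)}H(x)H(y)$. Also $|e_j|\le C_jH$ and $|S_{t_0/2}f|\le H\|f\|_{L^2(\ell)}$. Take $s_0=t_0$, $\nu=h\ell$ and $\bar\nu=CH\ell$ with $C$ large. Then
\[
\bar\nu(|f|)\le C\|f\|_{L^2(\ell)},\qquad\|f\|\le C(\|f\|_{L^2(\ell)}+\|f\|_{L^4(\ell)}).
\]
So (a) and (b) hold, and (c) holds for bounded $F\in L^2(\ell)$.

Let $\fl$ and $\fc$ be the projections of $f$ corresponding to $\lambda_j>\lambda_*$ and $\lambda_j=\lambda_*$, and let $\fs:=f-\fl-\fc$. The norm $\|S_u\fs\|$ is bounded for $u\le t_0$. For $u\geq t_0$ we have $|S_u\fs|\le Ce^{(\lambda_*-\epsilon)u}H$ with some $\epsilon>0$. Thus $\fs\in\Cs$.
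\end{proof}

\subsection{An approximation without regular variation}
From now on we work in Setting II. Define
\[
\KK(\theta):=2\rho\theta^2+\int(1\wedge\theta^2y^2)\,\pi(dy).
\]
This function is even and continuous, and it is positive and non-decreasing on $(0,\infty)$. It satisfies $\KK(0)=0$, $\KK(y\theta)\le(1\vee y^2)\KK(\theta)$ and $\KK(1/a)=a^{-2}U(a)+\bar\pi(a)$. Given numbers $a_t>0$, put
\[
\delta_t:=\int_{(a_t,\infty)}y\,\pi(dy),\qquad S^t_u:=e^{-\delta_tu}S_u,
\]
and, for real $z$,
\begin{align*}
\chi_t(z)&:=c_t\big(\psi_0(-iz/a_t)+i\delta_tz/a_t\big)\\
&\phantom{:}=c_t\Big(-\frac{\rho z^2}{a_t^2}+\int\Big(e^{izy/a_t}-1-\frac{izy}{a_t}1_{y\le a_t}\Big)\pi(dy)\Big).
\end{align*}
Then $\operatorname{Re}\chi_t\le0$ and
\begin{equation}\label{eq:chi}
|\chi_t(z)|\le2(1+z^2)\,c_t\KK(1/a_t).
\end{equation}
Finally, let
\[
\Phi_t(f):=\int_0^{t-1}e^{-\alpha u}\varphi\big(\chi_t(S^t_uf)\big)\,du.
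\]

\begin{prop}\label{prop:approx}
Let $t\to\infty$ along a sequence for which $c_t\KK(1/a_t)$ is bounded, and let $f\in L^2(\varphi)$. Suppose that, for some $C,\epsilon>0$,
\begin{equation}\label{eq:H}
\varphi\big(|\chi_t(S^t_uf)|\big)\le Ce^{(\alpha-2\epsilon)u}\quad(0\le u\le t),\qquad\sup_{u\le t}\frac{\|S_uf\|}{a_t}\to0.
\end{equation}
Then for every bounded $Z$,
\[
\PP\big[Z\big(e^{iX_t(f)/a_t}-e^{W\Phi_t(f)}\big)\big]\to0.
\]
Condition \eqref{eq:H} is automatic if $\kappa_fb\ge\alpha$.
\end{prop}
\begin{proof}
Since $c_t\to\infty$, we have $a_t\to\infty$ and $\delta_t\to0$. The last claim then follows from \eqref{eq:gap} and \eqref{eq:chi}. By \eqref{eq:H}, $\Phi_t(f)$ is bounded. Passing to subsequences, we may assume that it converges to some $\Phi$, with $\operatorname{Re}\Phi\le 0$.

\emph{Step 1.} We change the compensation. Let $g_s:=S^t_{t-s}f\,1_{1<s\le t}/a_t$, and define
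\begin{align*}
I^t_r&:=I_r(g)+\delta_t\int_0^rX_s(g_s)\,ds,\\
\Theta^t_r&:=\Theta_r(g)+i\delta_t\int_0^rX_s(g_s)\,ds=\frac1{c_t}\int_{[0,r]\cap(1,t]}X_s\big(\chi_t(S^t_{t-s}f)\big)\,ds.
\end{align*}
The added terms cancel in $iI^t-\Theta^t$, so $\exp\{iI^t-\Theta^t\}$ is a local martingale by Lemma \ref{lem:int}. By \eqref{eq:rep}, the process $s\mapsto X_s(S_{t-s}f)$ on $[1,t]$ has a version which is a martingale with differential $\int_ES_{t-s}f\,M(ds,dx)$. Integrating it by parts against $e^{-\delta_t(t-s)}$ gives
\[
I^t_r=\frac{X_r(S^t_{t-r}f)-X_1(S^t_{t-1}f)}{a_t}\quad\text{a.s.},\qquad1\le r\le t.
\]
By the second part of \eqref{eq:H}, we get $I^t_r\to0$ for each fixed $r$, and $I^t_\infty-X_t(f)/a_t\to0$, in $L^1(\PP)$.

\emph{Step 2.} We study the compensator. Put $F_{t,u}:=\chi_t(S^t_uf)$, so that
\[
\Theta^t_\infty=\int_0^{t-1}c_t^{-1}X_{t-u}(F_{t,u})\,du.
\]
By \eqref{eq:first}, \eqref{eq:cbound} and \eqref{eq:H},
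\begin{equation}\label{eq:Qdom}
\QQ\big[c_t^{-1}X_{t-u}(|F_{t,u}|)\big]\le Ce^{-\epsilon u},\qquad 0\le u\le t-1.
\end{equation}
For fixed $u$, \eqref{eq:chi} gives $|F_{t,u}|\le C(1+(S_uf)^2)\in L^1(\varphi)$. The uniform statement in Lemma \ref{lem:lln} therefore yields
\[
c_t^{-1}X_{t-u}(F_{t,u})-We^{-\alpha u}\varphi(F_{t,u})\to0\quad\text{in }L^1(\QQ),
\]
and likewise for $|F_{t,u}|$. By dominated convergence in $u$, we get $\Theta^t_\infty\to W\Phi$, and the total variation of $\Theta^t$ is at most $CW+o(1)$, both in $L^1(\QQ)$. By \eqref{eq:Qdom}, the variation on a fixed interval $[0,r]$ tends to $0$ in $L^1(\QQ)$. As $\QQ$ and $\PP$ are equivalent, these limits hold in $\PP$-probability. Lemma \ref{lem:transfer} completes the proof.
\end{proof}

\subsection{Central limit theorem for $\beta=0$}
\begin{proof}[Proof of Theorem \ref{thm:Cauchy}]
Take $a_t:=A(c_t)$. The function $A$ is regularly varying with index $1$, so $a_t=e^{\alpha t+o(t)}$. For each $r>0$,
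\begin{equation}\label{eq:triplet}
c_t\bar\pi(ra_t)\to1/r,\qquad c_ta_t^{-2}U(ra_t)\to r.
\end{equation}
In particular $c_t\KK(1/a_t)$ is bounded for large $t$.

\emph{Step 1.} We verify \eqref{eq:H}. Let $\lambda:=(\alpha-b)^+<\alpha$. Since $\varphi(f)=0$, we have $\|S_uf\|\le Ce^{\lambda u}$, which gives the second part of \eqref{eq:H}. Choose $p\in(1,2)$ with $p\lambda<\alpha$. Karamata's theorem gives $\int_{(1,a]}y^p\pi(dy)\le Ca^p\bar\pi(a)$ for large $a$. Split the integral in $\chi_t$ at $1$ and $a_t$, and use $|e^{iw}-1-iw|\le2|w|^p$ on the middle range. This gives
\[
|\chi_t(z)|\le C\big(1+|z|^p+c_ta_t^{-2}z^2\big).
\]
As $c_ta_t^{-2}e^{\lambda t}\to0$, we obtain $\varphi(|\chi_t(S^t_uf)|)\le Ce^{p\lambda u}$ for $u\le t$.

\emph{Step 2.} We identify the limit. By \eqref{eq:triplet} and the convergence criterion for infinitely divisible laws \cite[Theorem 15.14]{Kallenberg}, $\chi_t$ converges locally uniformly to
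\[
\chi(z):=\int_0^\infty(e^{izy}-1-izy1_{y\le1})\frac{dy}{y^2}=(-iz)\log(-iz)+iC_0z,
\]
where $C_0$ is a real constant; see \cite[Lemma 14.11]{Sato}. By \eqref{eq:chi}, \eqref{eq:H} and dominated convergence,
\[
\Phi_t(f)\to\int_0^\infty e^{-\alpha u}\varphi\big(\chi(e^{\alpha u}P_uf)\big)\,du=m_0[f].
\]
In the last equality, all terms linear in $P_uf$ vanish because $\varphi(P_uf)=0$. For the same reason, $m_0[\theta f]=|\theta|\operatorname{Re}m_0[f]+i\theta\operatorname{Im}m_0[f]$. Here $\operatorname{Re}m_0[f]$ is a negative multiple of $\int_0^\infty\varphi(|P_uf|)\,du>0$. So $\zeta_0^f$ is a non-degenerate Cauchy variable.

Proposition \ref{prop:approx}, applied to $\theta f$, now shows that under $\PT$, for any random variable $Z$,
\begin{equation}\label{eq:det0}
(X_t(f)/a_t,W,Z)\xrightarrow[t\to\infty]{d}(W\zeta_0^f,W,Z),
\end{equation}
with $\zeta_0^f$ independent of $(W,Z)$. Finally $A(Y_t)/a_t\to W$ on $\Omega_+$.
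\end{proof}

For completeness we describe the total mass when $\beta=0$. We follow Heyde's idea \cite{Heyde} of conditioning $W$ on $\mathscr F_t$. Define $w$ by $\PP[e^{-\theta W}]=e^{-\mu(1)w(\theta)}$. For large $N$, let $r(N)$ solve $N\psi_0(w(r(N)))=\alpha$.

\begin{prop}\label{prop:mass}
Suppose that Assumption \ref{asp:rv} holds with $\beta=0$. Under $\PT$,
\[
\Upsilon_t:=r(Y_t)e^{\alpha t}W-Y_t\,w(r(Y_t))
\]
converges in law to the $1$-stable variable with Laplace transform $\theta^\theta$, $\theta>0$. The convergence is joint with that in Theorem \ref{thm:Cauchy}, and the two limits are independent.
\end{prop}
\begin{proof}
The Markov property and $c_{t+s}/c_s\to e^{\alpha t}$ give
\[
\PP[e^{-\theta e^{\alpha t}W}\mid\mathscr F_t]=e^{-Y_tw(\theta)}.
\]
Since $e^{-Y_t/c_t}$ is a bounded martingale, it follows that $w(e^{-\alpha t})=1/c_t$. So by \eqref{eq:c}, $\alpha yw'(y)=\alpha w(y)-\psi_0(w(y))$ for $y<1$. Hence $w$ is regularly varying at $0$ with index $1$, as is $\psi_0$, and
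\[
(w(y)/y)'=-\psi_0(w(y))/(\alpha y^2).
\]
With $N=Y_t$ large and $r=r(N)$, we get
\[
\log\PP[e^{-\theta\Upsilon_t}\mid\mathscr F_t]=N\big(\theta w(r)-w(\theta r)\big)=\theta\int_1^\theta\frac{\psi_0(w(ry))}{\psi_0(w(r))}\,\frac{dy}{y^2}.
\]
This tends to $\theta\log\theta$ as $N\to\infty$. So on $\Omega_+$ the conditional law of $\Upsilon_t$ given $\mathscr F_t$ converges to the stated law. The proposition follows, because $X_t(f)/A(Y_t)$ is $\mathscr F_t$-measurable and $\PP(\Omega_+\mid\mathscr F_t)\to1_{\Omega_+}$.
\end{proof}

\subsection{Necessity of regular variation}
Let $\mathcal O$ be the space of bounded odd Borel functions $f$ with $\kappa_fb\ge\alpha$. It is invariant under $(S_u)$.

We claim that $\mathcal O$ contains a function $f_0$ with $|f_0|=1$ a.e. By Lyapunov's convexity theorem, there is a function $f_0$ on $\{x_1>0\}$, with values $\pm1$, such that $\int_{\{x_1>0\}}f_0\phi_p\,d\varphi=0$ for the finitely many $p$ with $|p|b<\alpha$. Extend it to an odd function. Each $\phi_p$ is even or odd, so $\varphi(f_0\phi_p)=0$ for these $p$.

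\begin{proof}[Proof of Theorem \ref{thm:iff}]
Suppose that (1) holds. If $\kappa_fb\ge\alpha$, then $\varphi(f)=0$, and $f\in\Cs$ when $\beta>0$. So (2) follows from \eqref{eq:det} or \eqref{eq:det0}, and the limit for $f_0$ is non-degenerate.

Now suppose that (2) holds. Define
\[
\Lambda(\theta):=\rho\theta^2+\int(1-\cos\theta y)\,\pi(dy),\qquad\Lambda_t(\theta):=c_t\Lambda(\theta/a_t)=-\operatorname{Re}\chi_t(\theta).
\]
The function $\sqrt\Lambda$ is even and subadditive. Since $1-\frac{\sin w}w\ge\frac17(1\wedge w^2)$, we have
\begin{equation}\label{eq:LK}
\Lambda(z)\le2\KK(z),\qquad\int_0^1\Lambda(\theta z)\,d\theta\ge\tfrac17\KK(z).
\end{equation}
As $\operatorname{Im}\chi_t$ is odd and $\varphi$ is symmetric, $\Phi_t$ is real on $\mathcal O$:
\begin{equation}\label{eq:odd}
\Phi_t(f)=-\int_0^{t-1}e^{-\alpha u}\varphi\big(\Lambda_t(S^t_uf)\big)\,du,\qquad f\in\mathcal O.
\end{equation}

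\emph{Step 1.} We show that
\begin{equation}\label{eq:tight}
\lim_{\epsilon\to0}\limsup_{t\to\infty}c_t\KK(\epsilon/a_t)=0.
\end{equation}
If not, there are $\delta>0$, $t_n\to\infty$ and $\epsilon_n\downarrow0$ with $c_{t_n}\KK(\epsilon_n/a_{t_n})\ge\delta$. After making $\epsilon_n$ smaller we may assume equality. Put $a_n':=a_{t_n}/\epsilon_n$. In this step only, $\Phi_{t_n}$ and $S^{t_n}_u$ are defined with $a'_n$ in place of $a_{t_n}$.

By (2), $X_{t_n}(f_0)/a_n'\to0$ in $\PT$-probability. Proposition \ref{prop:approx} with $Z=1_{\Omega_+}$ gives $\PT[e^{W\Phi_{t_n}(\theta f_0)}]\to1$ for each $\theta$. Since $W>0$ under $\PT$ and $\Phi_{t_n}(\theta f_0)\le0$, we get $\Phi_{t_n}(\theta f_0)\to0$. By bounded convergence,
\[
\int_0^1|\Phi_{t_n}(\theta f_0)|\,d\theta\to0.
\]
On the other hand, by strong continuity of $(P_u)$ there is $u_0>0$ such that $\varphi(|S^{t_n}_uf_0|\ge\frac12)\ge\frac12$ for $u\le u_0$ and large $n$. By \eqref{eq:LK} and \eqref{eq:odd}, the last integral is then at least
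\[
\frac1{14}\,c_{t_n}\KK\Big(\frac1{2a'_n}\Big)\int_0^{u_0}e^{-\alpha u}du\ge\frac{\delta}{56}\int_0^{u_0}e^{-\alpha u}du.
\]
This contradiction proves \eqref{eq:tight}.

\emph{Step 2.} We show that $\Lambda_t$ converges. By \eqref{eq:tight}, $c_t\KK(1/a_t)$ is bounded for large $t$. Hence $a_t\to\infty$, $\delta_t\to0$ and $\Lambda_t(z)\le C(1+z^2)$. By \eqref{eq:tight}, \eqref{eq:LK} and subadditivity, the functions $\sqrt{\Lambda_t}$ are asymptotically equicontinuous. So every sequence $t\to\infty$ has a subsequence along which $\Lambda_t$ converges locally uniformly to a continuous even function $\Lambda_\infty$. Along it, \eqref{eq:odd} gives
\[
-\Phi_t(f)\to\Psi(f):=\int_0^\infty e^{-\alpha u}\varphi\big(\Lambda_\infty(S_uf)\big)\,du,\qquad f\in\mathcal O.
\]
By Proposition \ref{prop:approx} and (2),
\[
\PT[e^{-W\Psi(f)}]=\lim_{t\to\infty}\PT[e^{iX_t(f)/a_t}].
\]
The left side is strictly decreasing in $\Psi(f)$, so $\Psi(f)$ does not depend on the subsequence. Moreover, as $v\downarrow0$,
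\[
\frac{\Psi(\theta f_0)-e^{-\alpha v}\Psi(\theta S_vf_0)}v=\frac1v\int_0^ve^{-\alpha u}\varphi\big(\Lambda_\infty(\theta S_uf_0)\big)\,du\to\varphi\big(\Lambda_\infty(\theta f_0)\big).
\]
The limit equals $\Lambda_\infty(\theta)$, because $|f_0|=1$ a.e. Thus $\Lambda_\infty$ does not depend on the subsequence either, and $\Lambda_t\to\Lambda_\infty$ as $t\to\infty$.

\emph{Step 3.} We deduce regular variation. Suppose that $\Lambda_\infty\equiv0$. Then $c_t\KK(1/a_t)\to0$ by \eqref{eq:LK}. By \eqref{eq:chi}, $\Phi_t(\theta f)\to0$ for all real $\theta$ and all $f$ as in (2). Proposition \ref{prop:approx} then shows that every limit in (2) is $0$, contrary to the hypothesis. So $\Lambda_\infty\not\equiv0$.

For large integers $n$, choose $t_n$ with $c_{t_n}=n$, and write $\hat a_n:=a_{t_n}$. Then $n\Lambda(\theta/\hat a_n)\to\Lambda_\infty(\theta)$. In other words, sums of $n$ independent variables with characteristic function $e^{-\Lambda}$, divided by $\hat a_n$, converge to a non-degenerate law. This law must be stable, of some index $\varkappa\in(0,2]$, and $\hat a_{n+1}/\hat a_n\to1$.

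The law $e^{-\Lambda}$ has Gaussian variance $2\rho$, and its L\'evy measure is the symmetrization of $\pi$. Convergence of the truncated variances \cite[Theorem 15.14]{Kallenberg} gives, for some $C>0$,
\[
n\hat a_n^{-2}\,U(r\hat a_n)\to Cr^{2-\varkappa},\qquad r>0.
\]
Since $U$ is monotone, it is regularly varying at $\infty$, by \cite[Section VIII.8, Lemma 3]{Feller}. By Karamata's theorem, its Laplace-Stieltjes transform $\psi''$ is regularly varying at $0$. This is Assumption \ref{asp:rv}.
\end{proof}

\end{document}
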